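# An exact recurrence criterion for true self-avoiding walks on trees, and its universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the true self-avoiding walk on a tree is recurrent if the branching-ruin number is below 1/2 and transient if it is above 1/2. We decide recurrence on every locally finite tree, including all critical ones: the walk is transient if and only if the electrical network with conductances $\sqrt{|e|}$ is transient. We also determine the escape probability up to constants independent of the tree. The same criterion holds for a class of regular weights ranging from polynomial to exponential decay. For the weights $e^{-\beta n^\kappa}$ it holds on all trees exactly when $\kappa\le2$.

## 1. Introduction

Let $T$ be an infinite, locally finite tree with root $\rho$. Write $|v|$ for the depth of a vertex, $|e|$ for the depth of the lower endpoint of an edge, and $T_n=\{v:|v|=n\}$.

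Fix a bounded weight function $w:\mathbb Z_+\to(0,\infty)$. The walk starts at $\rho$. At each step it crosses an incident edge with probability proportional to $w(n)$, where $n$ is the number of earlier crossings of that edge in either direction. It is *recurrent* if it visits every vertex infinitely often, and *transient* if it visits every vertex finitely often. The weight $w(n)=e^{-\beta n}$, $\beta>0$, gives the true self-avoiding walk (TSAW) with bond repulsion [13].

### Previous results

The branching-ruin number, introduced by Collevecchio, Kious and Sidoravicius [1], is
$$\mathrm{br}_r(T)=\sup\Big\{\gamma\ge0:\inf_\pi\sum_{e\in\pi}|e|^{-\gamma}>0\Big\},$$
where $\pi$ ranges over minimal cutsets separating $\rho$ from infinity. They proved that it is the critical parameter of the once-reinforced walk.

Nguyen [9], answering a question of Kosygina, proved that the TSAW is recurrent if $\mathrm{br}_r(T)<1/2$ and transient if $\mathrm{br}_r(T)>1/2$. To my knowledge this is the best previous result for the model. It leaves open the case $\mathrm{br}_r(T)=1/2$, and it treats only exponential weights. The later theorem of Mills and Nguyen [8] on multi-excited walks likewise excludes the critical value.

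### New results

For rays $\omega,\omega'\in\partial T$, let $|\omega\wedge\omega'|$ be their number of common edges. For a probability measure $\mu$ on $\partial T$, let $\mu(v)$ be the mass of the rays through $v$. For $\theta>0$ put
$$\mathcal E_\theta(\mu)=\iint|\omega\wedge\omega'|^\theta\,d\mu\,d\mu=\sum_{v\ne\rho}\big(|v|^\theta-(|v|-1)^\theta\big)\mu(v)^2,\qquad \mathrm{Cap}_\theta(T)=\frac1{\inf_\mu\mathcal E_\theta(\mu)}.$$
By Thomson's principle [6], $\mathrm{Cap}_\theta(T)$ is the effective conductance from $\rho$ to infinity when edges at depth $n$ have resistance $n^\theta-(n-1)^\theta$. It is therefore positive exactly when the network with conductances $|e|^{1-\theta}$ is transient.

**Definition.** The weight $w$ has *type $\theta$* if, for every tree $T$, the walk is a.s. transient when $\mathrm{Cap}_\theta(T)>0$, is a.s. recurrent when $\mathrm{Cap}_\theta(T)=0$, and satisfies
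$$c\,\mathrm{Cap}_\theta(T)\le\deg(\rho)\,\mathbb P(\text{no return to }\rho)\le C\,\mathrm{Cap}_\theta(T),$$
with $c,C\in(0,\infty)$ depending only on $w$.

**Theorem 1.** For every $\beta>0$, the weight $e^{-\beta n}$ has type $1/2$. In particular, the TSAW is a.s. transient if the network with conductances $\sqrt{|e|}$ is transient, and a.s. recurrent otherwise.

This contains Nguyen's theorem, because
$$\mathrm{Cap}_\theta(T)>0\ \text{ if }\theta<\mathrm{br}_r(T),\qquad \mathrm{Cap}_\theta(T)=0\ \text{ if }\theta>\mathrm{br}_r(T).\tag{1}$$
Indeed, if $\theta<\gamma<\mathrm{br}_r(T)$, the max-flow min-cut theorem gives a $\mu$ with $\mu(v)\le C|v|^{-\gamma}$, and then $\mathcal E_\theta(\mu)\le C\sum_n n^{\theta-1-\gamma}<\infty$. Conversely, Cauchy–Schwarz gives $1\le\mathcal E_\theta(\mu)\sum_{e\in\pi}|e|^{-\theta}$ for all $\mu$ and $\pi$.

On a spherically symmetric tree the uniform measure minimises the energy. There the TSAW is transient if and only if $\sum_n n^{-1/2}|T_n|^{-1}<\infty$. For example, if $|T_n|\asymp\sqrt n(\log n)^b$, then $\mathrm{br}_r(T)=1/2$, and the walk is transient exactly when $b>1$.

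Theorem 1 is the case $\phi(x)=\beta x$ of the next result.

**Theorem 2 (universality).** Suppose that $w(n)=e^{-\phi(n)}$ for all large $n$, where $\phi\in C^3[x_0,\infty)$, $x_0\ge1$, and for $x\ge y\ge x_0$,
$$0<\phi'(x)\le C,\qquad y\phi'(y)\le Cx\phi'(x),\qquad x|\phi''(x)|+x^2|\phi'''(x)|\le C\phi'(x).$$
Then $w$ has type $1/2$.

Examples are $n^{-\alpha}(\log n)^b$ with $\alpha>0$, $e^{-(\log n)^2}$, $e^{-\beta n^\kappa}$ with $0<\kappa\le1$, and $e^{-n/\log n}$.

**Theorem 3 (limit of universality).** Let $w(n)=e^{-\beta n^\kappa}$ with $\beta,\kappa>0$.

1. If $\kappa\le2$, then $w$ has type $1/2$.
2. If $\kappa>2$, the walk is still a.s. recurrent when $\mathrm{br}_r(T)<1/2$ and a.s. transient when $\mathrm{br}_r(T)>1/2$. However, it is a.s. recurrent on some tree with $\mathrm{Cap}_{1/2}(T)>0$.

**Theorem 4 (power-law weights).** Suppose that, for some $\alpha\ge0$, $\gamma\in\mathbb R$ and $\epsilon>0$,
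$$\frac1{w(n)}=n^\alpha\big(1+O(n^{-\epsilon})\big),\qquad\sum_{k<n}\Big(\frac1{w(2k+1)}-\frac1{w(2k)}\Big)=(2n)^\alpha\big(\gamma+O(n^{-\epsilon})\big).$$
If $\theta:=1+\alpha-(1+2\alpha)\gamma>0$, then $w$ has type $\theta$.

Multiplying $w$ by a constant does not change the walk. Thus Theorem 4 covers Tóth's polynomially self-repelling walks ($\alpha>0$, $\gamma=\theta=1/2$) and asymptotically free walks ($\alpha=0$) [14]. It also shows that the once-reinforced weight, $w(0)=1$ and $w(n)=\theta$ for $n\ge1$, has type $\theta$. This decides the behaviour at the critical parameter of [1] on every tree.

### Method and credit

We use Rubin's construction [2] and the description of edge local times as a Markov chain [3, 12–14], as does [9]. The capacity estimates rest on Lyons's work [4, 5]. Section 4 uses standard Lyapunov-function methods (see [7]).

There are two new ingredients. The first is a comparison with independent percolation on arbitrary trees (Lemma 6). Related comparisons, sharp for spherically symmetric trees, are due to Pemantle and Peres [10]. The second is an analysis of the local-time chain through its approximate self-duality, in the sense of Siegmund [11]. This produces the exponent $1/2$ without any explicit stationary law.

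For exponential weights, the sufficiency of positive capacity could also be extracted from the quasi-independence proved in [9]. Its necessity is beyond the first-moment argument used there. Our proofs use no result of [9].

Throughout, $c,C$ are positive constants that may change from line to line. They may depend on $w$ but not on $T$.

## 2. Local times

Put $a_k=1/w(k)$. Take independent mean-one exponential variables $\xi^v_k$, for $v\ne\rho$ and $k\ge0$. Set
$$A^v_j=\sum_{k<j}a_{2k}\xi^v_{2k},\qquad B^v_j=\sum_{k<j}a_{2k+1}\xi^v_{2k+1},\qquad N^v(t)=\max\{j:A^v_j\le t\}.$$
Both sequences tend to infinity a.s., since $w$ is bounded.

The *rings* at a vertex $u$ are the numbers $A^v_j$, for children $v$ of $u$ and $j\ge1$, together with the $B^u_j$, $j\ge1$, if $u\ne\rho$. Successive departures from $u$ use its rings in increasing order. A ring $A^v_j$ sends the walk to $v$, and a ring $B^u_j$ sends it to the parent of $u$.

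When the walk is at $u$, an edge along which it has left $u$ exactly $k$ times has been crossed $2k$ times if it leads to a child, and $2k+1$ times if it leads to the parent. By lack of memory, this construction has the correct law.

For $t>0$, define recursively
$$\ell_\rho=t,\qquad Z_v=N^v(\ell_u),\qquad\ell_v=B^v_{Z_v}\qquad(u\text{ the parent of }v),\tag{2}$$
and let $\mathcal C_t=\{v:\ell_v>0\}$. The *$t$-run* is the walk up to the first time it is at $\rho$ with all rings $\le t$ at $\rho$ used.

**Lemma 5.** Almost surely, for every $t$, the $t$-run is infinite if and only if $\mathcal C_t$ is infinite. The walk is transient if some $\mathcal C_t$ is infinite, and recurrent otherwise. Transience has probability 0 or 1.

*Proof.* The run never uses a ring larger than $\ell_v$ at $v$. Suppose the first violation occurs at $v$. Then $v\ne\rho$, and the walk has already moved from $v$ to its parent $u$ at least $Z_v$ times. So it has moved from $u$ to $v$ at least $Z_v+1$ times. This used the ring $A^v_{Z_v+1}>\ell_u$, an earlier violation.

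Hence an infinite run stays in $\mathcal C_t$ and visits each vertex finitely often. In that case $\mathcal C_t$ is infinite and the walk is transient.

A finite run crosses each edge equally often in the two directions. By induction on $|v|$, it enters $v$ from its parent exactly $Z_v$ times and uses all rings $\le\ell_v$ at $v$. So $\mathcal C_t$ is finite. Each $Z_v$ tends to infinity with $t$, so the walk is recurrent if all runs are finite.

Finally, fix $n$. Each $\ell_v$ is nondecreasing and unbounded in $t$. So some $\mathcal C_t$ is infinite if and only if, for some $v\in T_n$ and some $s>0$, the recursion below $v$ started from $\ell_v=s$ has infinitely many positive values. This event depends only on clocks at depths greater than $n$. Kolmogorov's zero–one law applies. ∎

Along a ray, $(Z_v)$ is a Markov chain with kernel
$$K(z,y)=\mathbb P(N(B_z)=y),$$
where $N$ and $B$ are independent copies of $N^v$ and $B^v$. The state 0 is absorbing, $K$ is stochastically monotone, and $K(z,y)>0$ for $z\ge1$, $y\ge0$. We write $(Z_n)_{n\ge0}$ for this chain, started from $z$ under $\mathbb P_z$.

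## 3. Comparison with independent percolation

We use the following theorem of Lyons [5]; see also [6, Chapter 5]. Let $1=p_0\ge p_1\ge\cdots>0$ and $p_\infty=\lim p_n$. Retain edges independently, with probability $p_n/p_{n-1}$ at depth $n$. Then
$$\mathbb P(\rho\leftrightarrow\infty)\le2\Big(\inf_\mu\iint p_{|\omega\wedge\omega'|}^{-1}\,d\mu\,d\mu\Big)^{-1}.\tag{3}$$

**Lemma 6.** Suppose $\rho$ has a single child $o$, and let $Y_o\ge0$ be random. For $|v|\ge2$, let $F_v:[0,\infty)\to[0,\infty)$ be random nondecreasing maps with $F_v(0)=0$. Assume they are independent of each other and of $Y_o$, and that the law of $F_v$ depends only on $|v|$. Put $Y_v=F_v(Y_u)$, where $u$ is the parent of $v$.

If $\mathbb P(Y_v>0)\le C_0|v|^{-\theta}$ for all $v\ne\rho$, then
$$\mathbb P(Y_v>0\text{ for infinitely many }v)\le2C_0\,\mathrm{Cap}_\theta(T).$$

*Proof.* Let $p_n=\mathbb P(Y_v>0)$ for $|v|=n$. We may assume that all $p_n$ are positive. Fix $M$. For $1\le|v|\le M$, let $E_v$ be the event that $Y$ is positive at some vertex of $T_M$ in the subtree of $v$. Put $q_v=\mathbb P(E_v\mid Y_v>0)$, so that $q_v=1$ on $T_M$.

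Let $1\le|u|=n<M$. Given $Y_u=y$, the events $E_v$ for the children $v$ of $u$ are independent. Their probabilities $\pi_v(y)$ are nondecreasing in $y$. Thus the factors $1-\pi_v(Y_u)$ are nonnegative nonincreasing functions of a single real random variable. Chebyshev's association inequality, applied repeatedly, gives
$$1-q_u=\mathbb E\Big[\prod_v(1-\pi_v(Y_u))\,\Big|\,Y_u>0\Big]\ge\prod_v\Big(1-\frac{p_{n+1}}{p_n}q_v\Big).$$
The corresponding probabilities for the independent percolation satisfy this recursion with equality. By backward induction, $\mathbb P(E_o)\le\mathbb P(\rho\leftrightarrow T_M)$. Let $M\to\infty$ and apply (3). ∎

**Remark.** Lemma 6 also proves the dichotomy conjectured by Pemantle and Peres in the remark after [10, Theorem 2.2]. Let $S$ be a tree-indexed random walk with nondegenerate centred increments of finite variance. Let $g>0$ be increasing with $\sum n^{-3/2}g(n)<\infty$. The missing assertion is that, if $\mathrm{Cap}_{1/2}(T)=0$, then a.s. no ray satisfies $S(v)\ge-g(|v|)$ eventually.

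For each integer $m\ge0$, their Theorem 3.1(II) bounds the probability that a given path stays above $-g-m$ for $n$ steps by $C_mn^{-1/2}$. Apply Lemma 6, in each branch at the root, to $e^{S(v)}$ sent to 0 when this barrier is crossed. A union over $m$ gives the assertion.

## 4. Reduction to one-step estimates

Let $f:\mathbb Z_+\to[0,\infty)$ be strictly increasing and unbounded, with $f(0)=0$. Under $\mathbb P_z$, $z\ge1$, put
$$\Delta=Z_1-z,\qquad D=\frac{f(Z_1)}{f(z)}-1.$$

**Proposition 7.** Let $0<\theta\le\theta'$ and $\epsilon>0$. Suppose that for each $p\ge2$ and all sufficiently large $z$,
$$|\mathbb E_zD|\le Cf(z)^{-1/\theta-\epsilon},\qquad\mathbb E_z[D^2\wedge1]\ge cf(z)^{-1/\theta},\qquad\mathbb E_z|D|^p\le C_pf(z)^{-1/\theta'}.\tag{H}$$
Then the walk is a.s. recurrent if $\mathrm{Cap}_\theta(T)=0$ and a.s. transient if $\mathrm{Cap}_{\theta'}(T)>0$. Moreover,
$$c\,\mathrm{Cap}_{\theta'}(T)\le\deg(\rho)\,\mathbb P(\text{no return to }\rho)\le C\,\mathrm{Cap}_\theta(T).$$
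In particular, $w$ has type $\theta$ if $\theta=\theta'$.

*Proof.* We may assume $f(1)=1$ and $\epsilon<1$. By (H) and stochastic monotonicity, $K(f^p)$ is finite everywhere for every $p>0$.

**Step 1: a harmonic function.** Fix $q\in(0,1)$ and put $m_q(z)=f(z)^{q-1/\theta}$ for $z\ge1$, with $m_q(0)=0$. For $d\ge-1$ we have $(1+d)^q\le1+qd-c_q(d^2\wedge1)$. So (H) gives
$$c\,m_q\le f^q-K(f^q)+C\mathbf 1_F$$
for a finite set $F\subset\{1,2,\dots\}$. From any starting point, the expected number of visits to $F$ is at most $1/\min_{y\in F}K(y,0)$. Summing along the chain yields
$$\mathbb E_z\sum_{n\ge0}m_q(Z_n)\le C_qf(z)^q.\tag{4}$$

By (H), $|Kf-f|\le Cm_{1-\epsilon}$. Hence the series
$$h=f+\sum_{n\ge0}K^n(Kf-f)=\lim_nK^nf$$
converges absolutely, and $h\ge0$, $h(0)=0$, $Kh=h$ and $|h-f|\le Cf^{1-\epsilon}$. Thus $h$ is positive at large states. By positivity of $K$, it is positive at every $z\ge1$. It follows that $h\asymp f$.

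Since $h(Z_n)$ is a nonnegative martingale,
$$\mathbb E_zf(Z_n)\le Cf(z),\qquad\mathbb P_z\Big(\sup_nf(Z_n)\ge L\Big)\le Cf(z)/L.\tag{5}$$

**Step 2: survival along a ray.** Use (4) with $q<\min(1,1/\theta)$. Starting in $\{1\le f\le L\}$, the expected total time in that set is at most $CL^{1/\theta}$. Put $r_n=\mathbb P_z(Z_n>0)$. By (5), the Markov property at time $n$, and Markov's inequality,
$$r_{2n}\le\frac{Cf(z)}L+r_n\frac{CL^{1/\theta}}n.$$
Take $L$ to be a sufficiently small constant times $n^\theta$. Then $(2n)^\theta r_{2n}\le Cf(z)+\frac12n^\theta r_n$. Iteration and the monotonicity of $r_n$ give
$$\mathbb P_z(Z_n>0)\le Cf(z)(n+1)^{-\theta}.\tag{6}$$

**Step 3: a second moment.** Put $p=2+1/\theta'$, $s=1/(p-1)$ and $M_n=\mathbb E_1f(Z_n)^p$. The inequality $(1+d)^p\le1+pd+C(d^2+|d|^p)$ and (H) give $K(f^p)\le f^p+Cf^2$. Hölder's inequality and (5) give $\mathbb E_1f(Z_n)^2\le CM_n^s$.

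Thus $M_{n+1}\le M_n+CM_n^s$, so $M_{n+1}^{1-s}\le M_n^{1-s}+C$. As $s/(1-s)=\theta'$, we obtain
$$\mathbb E_1h(Z_n)^2\le C(n+1)^{\theta'}.\tag{7}$$

**Step 4: the tree.** For a child $o$ of $\rho$, let $T^o$ consist of $\rho$, $o$ and the descendants of $o$. Conductances in parallel add, so each capacity of $T$ is the sum of the corresponding capacities of the $T^o$. Finite branches contribute zero.

Let $P(o,z)$ be the probability that (2), started from $Z_o=z$, has infinitely many positive values in $T^o$. The first step of the walk is uniform, and on $T^o$ the first excursion is the $t$-run with $t=A^o_1$. Lemma 5 therefore gives
$$\deg(\rho)\,\mathbb P(\text{no return to }\rho)=\sum_oP(o,1).$$

Apply Lemma 6 with $Y_v=\ell_v$ and $F_v(t)=B^v_{N^v(t)}$. By (6),
$$P(o,z)\le Cf(z)\,\mathrm{Cap}_\theta(T^o).$$
This proves the upper bound. If $\mathrm{Cap}_\theta(T)=0$, then every $P(o,z)$ vanishes. So a.s. all $\mathcal C_t$ are finite, and the walk is recurrent.

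For the lower bound, start from $Z_o=1$, let $\mu$ be a probability measure on $\partial T^o$, and put
$$W_M=\sum_{v\in T^o,\ |v|=M}\mu(v)h(Z_v).$$
Then $\mathbb EW_M=h(1)$. Suppose $v\ne v'$ in this sum have last common ancestor $u$. Given $\ell_u$, the variables $h(Z_v)$ and $h(Z_{v'})$ are independent. Both have conditional mean $\mathbb E[h(Z_{u'})\mid\ell_u]$, where $u'$ is any child of $u$. Jensen's inequality and (7) give
$$\mathbb E[h(Z_v)h(Z_{v'})]\le C|u|^{\theta'}.$$
This also holds for $v=v'=u$, by (7). Hence $\mathbb EW_M^2\le C\mathcal E_{\theta'}(\mu)$, and $\mathbb P(W_M>0)\ge c/\mathcal E_{\theta'}(\mu)$.

Letting $M\to\infty$ and optimising over $\mu$ gives $P(o,1)\ge c\,\mathrm{Cap}_{\theta'}(T^o)$. The zero–one law of Lemma 5 completes the proof. ∎

## 5. Proof of Theorems 1 and 2

### 5.1 A duality identity

From now on, $u$ denotes a positive odd integer. For independent mean-one exponentials $\xi_k$ and integer $x$, put
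$$S_x=\sum_{\substack{0\le k\le x\\k\equiv x\ (\mathrm{mod}\ 2)}}a_k\xi_k,\qquad g_u(x)=\mathbb P(S_{x+u}<S_x).$$
Sums of opposite parity are independent, and $g_u(x)=0$ for $x<0$. We may take $A_j=S_{2j-2}$ and $B_j=S_{2j-1}$. Therefore, with $x=2z-1$ and $u=2l-1$,
$$\mathbb P_z(\Delta\ge l)=g_u(x),\qquad\mathbb P_z(\Delta\le-l)=g_u(x-u).\tag{8}$$
Thus a single family of functions describes both tails. If $f(z)=\sum_{0\le y<z}\psi(2y)$ with $\psi>0$, then
$$Kf(z)-f(z)=\sum_u\big[\psi(x+u)g_u(x)-\psi(x-u)g_u(x-u)\big],\tag{9}$$
where the second term is zero for $u>x$. These identities hold for every weight.

### 5.2 Smoothing

Assume the hypotheses of Theorem 2. Put $a(x)=e^{\phi(x)}$ and $\sigma=\sigma(x)=\phi'(x)^{-1/2}$. For $x_0\le y\le x$, the hypotheses give
$$c\le\sigma(x)\le C\sqrt x,\qquad\sigma(y)\ge c\,\sigma(x)\sqrt{y/x},\qquad\Big|\log\frac{\phi'(x)}{\phi'(y)}\Big|\le C\log\frac xy.\tag{10}$$
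Fix $\delta\in(0,1/8]$ such that $\phi'(y)\ge4\delta/y$ for all $y\ge x_0$. Write
$$\eta_0=1,\qquad\eta_1=x^{-1},\qquad\eta_2=x^{-3/2-\delta},\qquad\eta_*=\sigma x^{-1-\delta}.$$

**Lemma 8.** There are nonnegative $C^2$ functions $G_u$ such that, for all large $x$ and all $u$,
$$|G_u^{(k)}(x)|\le C\eta_ke^{-cu/\sigma}\quad(k=0,1,2),\qquad|g_u(x)-G_u(x)|\le C\eta_*e^{-cu/\sigma}.$$
Also $G_u(x)\ge c$ and $g_u(x)\ge c$ for $u\le1+2\sigma$. Statements about $g_u$ refer to integer $x$.

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For real $j,m\ge0$, put
$$b_j(x)=\chi\Big(\frac{x-j}{\sqrt x}\Big)\frac{a(x-j)}{a(x)},\qquad d_m(x)=\frac{a(x+m)}{a(x)},$$
with $b_j=0$ when $x-j\le\sqrt x$. Using independent mean-one exponentials, define
$$X=\sum_{j\ge0}(-1)^jb_j\xi_j-\sum_{m=1,3,\dots,u}d_m\xi'_m,\qquad G_u(x)=\mathbb P(X>0).$$
For integer $x$, the same formula gives $g_u(x)$ if $b_j$ is replaced by $b_j^*=a_{x-j}/a_x$, with $b_j^*=0$ for $j>x$. For large $x$ we have $b_j,b_j^*\in[0,1]$, $b_j\le b_j^*$ and $d_m\ge1$.

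**Step 1: the coefficients.** Let $k\le2$ and $l\le1$. For $j\le x/2$ we have $b_j=e^{-\Phi}$, where $\Phi=\int_{x-j}^x\phi'\asymp j/\sigma^2$. Moreover $|\partial_x^k\Phi|\le Cx^{-k}j/\sigma^2$ and $|\partial_x^k\partial_j\Phi|\le Cx^{-k}/\sigma^2$. Hence
$$|\partial_x^k\partial_j^lb_j|\le Cx^{-k}\sigma^{-2l}e^{-cj/\sigma^2}\qquad(0\le j\le x/2).\tag{11}$$
Also $b_j\ge c$ for $j<J:=8\lceil c_1\sigma^2\rceil$, where $c_1>0$ is small enough that $J\le x/2$ for large $x$.

For $x_0\le y\le x/2$, the integral $\int_y^x\phi'$ is at least each of $4\delta\log(x/y)$, $cy\phi'(y)$ and $cx\phi'(x)$. Thus
$$a(y)/a(x)\le(y/x)^{2\delta}e^{-cy\phi'(y)-cx\phi'(x)}.\tag{12}$$
For $r\le3$ we have $|a^{(r)}(y)|\le Cy^{-r}(1+y\phi'(y))^ra(y)$, and the analogous bound holds for $1/a$. With $y=x-j$, derivatives of order $r$ of the cutoff factor are $O(y^{-r})$. The exponential in (12) absorbs the polynomial factors. Writing $R=(\sigma^2/x)^{3/2}$, we get
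$$|\partial_x^k\partial_j^lb_j|\le CR\,y^{-k-l}(y/x)^{2\delta}\qquad(\sqrt x\le y=x-j\le x/2).\tag{13}$$
By (10), $R$ is at most a constant times each of $\sigma^2/x$, $\sigma/\sqrt x$ and 1.

Write $\mathrm{Alt}(F)=|\sum_{j\ge0}(-1)^jF_j|$. Pairing consecutive terms bounds this by the total variation of $F$ in $j$. Let dots denote $x$-derivatives. From (11) and (13),
$$\sum_jb_j\le C\sigma^2,\qquad\mathrm{Alt}(b)\le C,\qquad\mathrm{Alt}(\partial_x^kb)\le C(x^{-k}+Rx^{-k/2-\delta})\le C\sigma\eta_k\quad(k=1,2),\tag{14}$$
and
$$\begin{aligned}\sum_jb_j|\dot b_j|&\le C(\sigma^2x^{-1}+R^2)\le C\sigma^2\eta_1,\\ \sum_j(b_j|\ddot b_j|+\dot b_j^2)&\le C(\sigma^2x^{-2}+R^2x^{-1/2-2\delta})\le C\sigma^2\eta_2.\end{aligned}\tag{15}$$

The sequence $b^*-b$ is supported on $0\le x-j\le2\sqrt x$. Since $a_k$ eventually increases to infinity, both the total variation of $b^*-b$ and the maximum of $b^*$ on this set are at most $Ca(2\sqrt x)/a(x)$. By (12), this is at most $CRx^{-\delta}$. So
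$$\mathrm{Alt}(b^*-b)\le C\sigma\eta_*,\qquad\sum_jb_j^*(b_j^*-b_j)\le C\sqrt x\,R^2x^{-2\delta}\le C\sigma^2\eta_*.\tag{16}$$
The same estimate shows that the first two bounds in (14) also hold for $b^*$.

**Step 2: Laplace inversion.** Put
$$M(\lambda)=\mathbb Ee^{\lambda X}=\prod_j(1-(-1)^j\lambda b_j)^{-1}\prod_m(1+\lambda d_m)^{-1}=:M_1M_2.$$
For any $\lambda_0\in(0,1/2]$,
$$G_u(x)=\frac1{2\pi}\int_{\mathbb R}\frac{M(\lambda)}\lambda\,d\tau,\qquad\lambda=\lambda_0+i\tau.\tag{17}$$
We differentiate with $\lambda$ fixed, and estimate on a line with $\lambda_0\asymp1/\sigma$. On this line $\sigma|\lambda|\ge c$ and $|1\pm\lambda b_j|\ge1/2$.

By (14), $\log M_1(\lambda_0)\le\lambda_0\mathrm{Alt}(b)+\lambda_0^2\sum b_j^2\le C$. Keeping the decay in $\tau$ of the first $J$ factors, and then using Bernoulli's inequality, gives
$$|M_1(\lambda)|\le C(1+c\tau^2)^{-J/2}\le C(1+c\sigma^2\tau^2)^{-4}.$$
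Also $|M_2|\le(1+\lambda_0)^{-u/2}$. Therefore
$$|M(\lambda)|\le C(\sigma|\lambda|)^{-8}e^{-cu/\sigma}.\tag{18}$$

Direct differentiation gives
$$\begin{aligned}|\partial_x\log M_1|&\le|\lambda|\,\mathrm{Alt}(\dot b)+2|\lambda|^2\sum_jb_j|\dot b_j|,\\|\partial_x^2\log M_1|&\le|\lambda|\,\mathrm{Alt}(\ddot b)+4|\lambda|^2\sum_j(b_j|\ddot b_j|+\dot b_j^2).\end{aligned}$$
By (14) and (15), $|\partial_x^k\log M_1|\le C(\sigma|\lambda|)^2\eta_k$ for $k=1,2$.

Since $\operatorname{Re}\lambda>0$, the first two derivatives of $\log(1+\lambda d)$ with respect to $\log d$ have modulus at most 1. For $m\le u$ and $k=1,2$, (10) gives
$$|\partial_x^k\log d_m|\le\int_x^{x+u}|\phi^{(k+1)}|\le Cx^{-k}u\sigma^{-2}(1+u/x)^C.$$
Summing over $m$ gives $|\partial_x^k\log M_2|\le Cx^{-k}(1+u/\sigma)^C$.

Combining these bounds with (18) and $\eta_1^2\le\eta_2$, we obtain
$$|\partial_x^kM|\le C\eta_k(\sigma|\lambda|)^{-4}e^{-cu/\sigma}\qquad(k=0,1,2).$$
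Since $\int(\sigma|\lambda|)^{-4}|\lambda|^{-1}d\tau\le C$, we may differentiate under the integral in (17). The bounds on $G_u^{(k)}$ follow.

Now replace $b$ by $b+s(b^*-b)$, where $0\le s\le1$. The bound (18) still holds, and (16) gives $|\partial_s\log M|\le C(\sigma|\lambda|)^2\eta_*$. Differentiating (17) in $s$ and integrating from 0 to 1 proves the bound on $g_u-G_u$.

**Step 3: the lower bound.** Let $u\le1+2\sigma$, so that $d_m\le C$. With either $b$ or $b^*$, the variable $X$ has mean $O(\sigma)$ and variance $\asymp\sigma^2$. The centred third absolute moments of its summands add up to $O(\sigma^2)$. The Berry–Esseen inequality gives $\mathbb P(X>0)\ge c$ whenever $\sigma$ exceeds a suitable constant.

For smaller $\sigma$, use $b_0=1$:
$$\mathbb P(X>0)\ge\mathbb P\Big(\xi_0>\sum_{j\ge1}b_j\xi_j+\sum_md_m\xi'_m\Big)\ge\exp\Big(-\sum_jb_j-\sum_md_m\Big)\ge c.$$
The same holds with $b^*$. ∎

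### 5.3 Verification of (H)

For large real $x$, put
$$Q(x)=\sum_uuG_u(x),\qquad\psi(x)=Q(x)^{-1/2}.$$
Set $\psi=1$ at the remaining nonnegative even integers. Lemma 8 gives $Q\asymp\sigma^2$ and $|Q^{(k)}|\le C\sigma^2\eta_k$. Hence
$$\psi\asymp1/\sigma,\qquad|\psi^{(k)}|\le C\eta_k/\sigma\quad(k=1,2),\qquad2\psi'Q+\psi Q'=0.\tag{19}$$
Let $f(z)=\sum_{y<z}\psi(2y)$ and $x=2z-1$. By (10), $f(z)\asymp x/\sigma$. In particular $c\sqrt x\le f(z)\le Cx$.

By (8) and Lemma 8,
$$\mathbb P_z(|\Delta|\ge l)\le Ce^{-cl/\sigma}.\tag{20}$$
For the lower tail, the lemma gives this directly when $2l-1\le x/2$. It extends to all $l$ by monotonicity of the tail and the bound $\Delta\ge-z$.

For $u\le x/2$, Lemma 8 and Taylor's formula show that the summand in (9) equals
$$2u\psi'(x)G_u(x)+u\psi(x)G_u'(x)+O\big(\sigma^{-1}(\eta_*+u^2\eta_2)e^{-cu/\sigma}\big).$$
The terms with $u>x/2$ contribute $O(e^{-c\sqrt x})$, both in (9) and in the sum of these main terms. Here we use (20) and the boundedness of $\psi$. Summed over all $u$, the main terms give $2\psi'Q+\psi Q'=0$. Thus
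$$|Kf(z)-f(z)|\le C(\eta_*+\sigma^2\eta_2)\le C\sigma x^{-1-\delta}\le Cf(z)^{-1-\delta},$$
and so $|\mathbb E_zD|\le Cf(z)^{-2-\delta}$.

By (8) and Lemma 8, the event $\Delta\ge\lceil\sigma\rceil$ has probability at least $c$. On it, $f(Z_1)-f(z)\ge c$. Hence $\mathbb E_z[D^2\wedge1]\ge cf(z)^{-2}$.

Finally, (10) and (19) give $|D|\le C(|\Delta|/x)(1+|\Delta|/x)^C$; for $\Delta\le-z/2$ this follows from $|D|\le1$. By (20),
$$\mathbb E_z|D|^p\le C_p(\sigma/x)^p\le C_pf(z)^{-2}\qquad(p\ge2).$$
So (H) holds with $\theta=\theta'=1/2$. Proposition 7 proves Theorem 2, and with it Theorem 1. ∎

## 6. Proof of Theorem 3

Theorem 2 covers $\kappa\le1$, so let $\kappa>1$. In this section write
$$\lambda_k=\beta\big((k+1)^\kappa-k^\kappa\big),\qquad\varepsilon_k=\frac{a_k}{a_{k+1}}=e^{-\lambda_k},\qquad d_k=\lambda_{k+1}-\lambda_k.$$
The sequence $d_k$ is positive and monotone. For large $k$, $d_k\asymp k^{\kappa-2}$ and $\lambda_k\asymp k^{\kappa-1}$.

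**Jump probabilities.** Given $S_x$, the probability that $S_{x+2l-1}<S_x$ is at most $S_x^l/(l!\prod_{m<l}a_{x+2m+1})$, by the formula for the volume of a simplex. Minkowski's inequality gives $\mathbb ES_x^l\le l!(Ca_x)^l$. Also,
$$g_1(x)=\mathbb E\big[1-e^{-(S_x-S_{x-1})^+/a_{x+1}}\big],\qquad\mathbb E\big|(S_x-S_{x-1})^+-a_x\xi_x\big|\le Ca_{x-1}.$$
Consequently,
$$g_{2l-1}(x)\le\prod_{m=0}^{l-1}(C\varepsilon_{x+2m}),\qquad g_1(x)=\varepsilon_x\big(1+O(\varepsilon_{x-1})\big).\tag{21}$$

**Verification of (H).** Put
$$\psi(2z)=\exp\Big(\sum_{k<z}d_{2k}\Big),\qquad f(z)=\sum_{y<z}\psi(2y),\qquad\Lambda=\exp(1+z^{\kappa-2}).$$
Write $x=2z-1$ and $f=f(z)$. Then $\psi(x+1)\varepsilon_x=\psi(x-1)\varepsilon_{x-1}$. Since $d_k$ is monotone,
$$\log\big(\psi(2z)^2\varepsilon_{2z}\big)=-\lambda_0+\sum_{k<2z}(-1)^kd_k=O(\log\Lambda).\tag{22}$$
We also have $\psi(x-1)\le f\le z\psi(x-1)$. It follows that $\Lambda=f^{o(1)}$, and that $\varepsilon_{x+m}=f^{-2+o(1)}$ for each fixed $m$.

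Fix $p\ge1$. We have $f(y+1)/f(y)\le2e^{d_{2y-2}}$ and $d_k=o(\lambda_k)$. So (21) gives, for large $z$ and all $l\ge1$,
$$\big(f(z+l)/f(z)\big)^pg_{2l-1}(x)\le\varepsilon_x^{0.9l}.$$
Moreover, $\mathbb P_z(\Delta\le-2)=g_3(x-3)\le f^{-4+o(1)}$, and $|D|\le1$ on downward jumps. Hence $\mathbb E_z[|D|^p;|\Delta|\ge2]=O(f^{-3})$.

The same bounds show that the terms with $u\ge3$ in (9), divided by $f$, sum to $O(f^{-3})$. By (21) and the choice of $\psi$, the term $u=1$ is $O(\psi(x-1)\varepsilon_{x-1}\varepsilon_{x-2})$. Therefore $|\mathbb E_zD|\le Cf^{-3}$.

The event $\Delta\le-1$ has probability $(1+o(1))\varepsilon_{x-1}$, and on it $\psi(x-1)/f\le|D|\le1$. The event $|\Delta|=1$ has probability at most $C\varepsilon_{x-1}$, and on it $|D|\le\Lambda^C\psi(x-1)/f\le\Lambda^C$. Using (22), we conclude that
$$\mathbb E_z[D^2\wedge1]\ge\Lambda^{-C}f^{-2},\qquad\mathbb E_z|D|^p\le\Lambda^{C_p}f^{-2}\quad(p\ge2).$$

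If $\kappa\le2$, then $\Lambda$ is bounded, and (H) holds with $\theta=\theta'=1/2$. This proves part 1. If $\kappa>2$, then (H) holds whenever $1/3<\theta<1/2<\theta'$. Proposition 7 and (1) give the first assertion of part 2.

**A recurrent tree of positive capacity.** Let $\kappa>2$ and $r_n=\mathbb P_1(Z_n>0)$. Now $\varepsilon_{k+1}/\varepsilon_k\to0$. So (8) and (21) give $\mathbb E_y\Delta\le-\varepsilon_{2y-2}/2$ for large $y$.

Apply the argument for (4) to the identity function. It shows that the expected time spent in $\{1,\dots,z\}$, starting anywhere in that set, is at most $C_1z/\varepsilon_{2z-2}$. Put
$$n_z=\lceil z^\kappa\rceil\,\lceil2C_1z/\varepsilon_{2z-2}\rceil.$$
By Markov's inequality and the Markov property, the probability of staying in that set for $n_z$ steps is at most $2^{-z^\kappa}$. Since $\log\psi(2z)=O(z^{\kappa-1})$, (5) gives
$$r_{n_z}\le2^{-z^\kappa}+C/f(z+1)\le C/\psi(2z).$$
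As $d_k$ is increasing, (22) gives
$$\log\big(\psi(2z)^2\varepsilon_{2z-2}\big)=-\lambda_0+d_{2z-2}+\sum_{k\le2z-2}(-1)^kd_k\ge d_{2z-2}-\lambda_0.$$
Hence $n_zr_{n_z}^2\le Cz^{\kappa+1}e^{-d_{2z-2}}\to0$.

We may therefore choose $0=m_0<m_1<\cdots$ with $\sqrt{m_j}\,r_{m_j}\le j^{-3}$ for $j\ge1$. Let $T$ be spherically symmetric with $|T_1|=1$. For $m_{j-1}<n\le m_j$, let $|T_{n+1}|$ be the least power of two that is at least $j^2\sqrt{m_j}$. Then
$$\sum_{n\ge1}n^{-1/2}|T_{n+1}|^{-1}\le2\sum_jj^{-2}<\infty,$$
so $\mathrm{Cap}_{1/2}(T)>0$.

On the other hand, $r_n\ge r_{n+1}\ge K(1,z)\mathbb P_z(Z_n>0)$. Starting (2) from $Z_o=z$, the expected number of positive values at depth $m_j+1$ is therefore at most $2/(jK(1,z))$, which tends to zero. So a.s. every $\mathcal C_t$ is finite, and the walk is recurrent. ∎

## 7. Proof of Theorem 4

We may assume $\epsilon\le1/2$. Following Tóth [14], use the functions $U(z)=\sum_{k<z}a_{2k}$ and $V(z)=\sum_{k<z}a_{2k+1}$. The hypotheses give
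$$U(z)=\frac{z(2z)^\alpha}{1+\alpha}\big(1+O(z^{-\epsilon})\big),\qquad V(z)-U(z)=(2z)^\alpha\big(\gamma+O(z^{-\epsilon})\big).$$

Let $z$ be large and $l\ge\sqrt z$. Then $A_{z+l}-B_z$ has mean at least $cl(z+l)^\alpha$. The same is true of $B_z-A_{z-l+1}$ when $l\le z$. By the Marcinkiewicz–Zygmund inequality, their centred $L^p$ norms are at most $C_p(z+l)^{\alpha+1/2}$ for $p\ge2$. Thus
$$\mathbb P_z(|\Delta|\ge l)\le C_p\big((z+l)/l^2\big)^{p/2}\le C_p(\sqrt z/l)^{p/2}.$$
Since $p$ is arbitrary, $\mathbb E_z|\Delta|^p\le C_pz^{p/2}$ for every $p\ge1$.

The process $N$ jumps from $k$ to $k+1$ at rate $1/a_{2k}$. So $U(N(t))-t$ is a square-integrable martingale with quadratic variation $\sum_{k<N(t)}a_{2k}^2$. Evaluating it at the independent time $B_z$ gives $\mathbb E_zU(Z_1)=V(z)$ and
$$\operatorname{Var}_zU(Z_1)=\sum_{k<z}a_{2k+1}^2+\mathbb E_z\sum_{k<Z_1}a_{2k}^2=\frac{2z(2z)^{2\alpha}}{1+2\alpha}\big(1+O(z^{-\epsilon})\big).$$

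Put $W=U(Z_1)/U(z)-1$, so that $|W|\le C(|\Delta|/z)(1+|\Delta|/z)^\alpha$. We obtain
$$\mathbb E_zW=\frac{(1+\alpha)\gamma}z+O(z^{-1-\epsilon}),\qquad\mathbb E_zW^2=\frac{2(1+\alpha)^2}{(1+2\alpha)z}+O(z^{-1-\epsilon}),\qquad\mathbb E_z|W|^p\le C_pz^{-p/2}.$$

Let $s=\theta/(1+\alpha)$ and $f=U^s$. Then $f(z)\asymp z^\theta$. Uniformly for $W\ge-1$,
$$D=(1+W)^s-1=sW+\tfrac12s(s-1)W^2+O(|W|^3+|W|^{3+s}).$$
Because $(s-1)(1+\alpha)=-(1+2\alpha)\gamma$, the terms of order $1/z$ in $\mathbb E_zD$ cancel. Thus $\mathbb E_zD=O(z^{-1-\epsilon})$.

The expansion also gives $\mathbb E_zD^2\asymp1/z$ and $\mathbb E_z|D|^p\le C_pz^{-p/2}$. Since $D^2\wedge1\ge D^2-D^4$, condition (H) holds with $\theta'=\theta$ and with $\epsilon/\theta$ in place of $\epsilon$. Proposition 7 completes the proof. ∎
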